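\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\newcommand{\AR}{\ensuremath{\mathsf{AR}}}
\newcommand{\ANR}{\ensuremath{\mathsf{ANR}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Fixed-point sets in the Hilbert cube]{Fixed-point sets in the Hilbert cube: non-Lie groups and the converse to Smith's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Say that a nontrivial compact metrizable group $G$ \emph{realizes} a compactum $X$ if $X$ is the fixed point set of a semifree action of $G$ on the Hilbert cube. We prove that (1) every such $G$ realizes a point, which answers a question of Antonyan, and indeed realizes every acyclic compactum with the Shape of a compact \ANR; (2) the $p$-adic integers realize every nonempty compactum; and (3) a finite group of order $n$ realizes a finite-dimensional 1-UV compactum if and only if the compactum is $\Z_n$-acyclic. Statement (1) removes the Lie hypothesis from results of van Mill and West, and (3) is a converse to Smith's Theorem that does without their assumption of \ANR\ Shape. Finally, we show that (4) the unrestricted converse to Smith's Theorem is false, and that neither hypothesis on the compactum in (3) can be omitted. For example, the dyadic solenoid is not the fixed point set of an involution of the Hilbert cube, although its suspension is.
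\end{abstract}

\maketitle

\section{Introduction}

Apart from auxiliary CW complexes, all spaces and groups in this paper are separable and metrizable.

An action of a group $G$ on a space $Y$ is \emph{semifree} if it is free off its fixed point set $Y^G$, and \emph{based-free} if in addition $Y^G$ is one point. Let $G$ be a nontrivial compact group. We call a compactum \emph{$G$-realizable} if it is homeomorphic to the fixed point set of a semifree action of $G$ on the Hilbert cube $Q$. By Keller's Theorem, any infinite-dimensional compact convex subset of a Fr\'echet space could be used in place of $Q$. The problem is to decide which compacta are $G$-realizable.

For $G$ finite of order $n$, Smith's Theorem says that a $G$-realizable compactum is $\Z_n$-acyclic. Jones~\cite{Jones} proved a converse for actions of $\Z_n$ on finite complexes, and Newman~\cite{Newman} obtained one for periodic maps of $Q$ with $Q$-manifolds as fixed point sets. The strongest earlier results known to us are those of van Mill and West~\cite{vMW}. For a compactum $X$ \emph{with the Shape of a compact \ANR}, they show that $X$ is $\Z_n$-realizable if it is $\Z_n$-acyclic \cite[Corollary 5.5]{vMW}, and that it is $G$-realizable for all nontrivial compact \emph{Lie} groups $G$ if it is $\Z$-acyclic \cite[Corollary 5.2]{vMW}. They treat other finite groups, again for \ANR\ Shapes, by means of the work of Cappell, Weinberger, and Yan~\cite{CWY}. They also record as open the question of Antonyan~\cite{Antonyan} whether only Lie groups can act based-freely on $Q$.

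Our first aim is to remove the Lie hypothesis. \emph{Every nontrivial compact group acts based-freely on $Q$} (Theorem~\ref{basedfree}), so the answer to Antonyan's question is negative. More generally, every $\Z$-acyclic compactum of \ANR\ Shape is $G$-realizable for every nontrivial compact $G$ (Theorem~\ref{anrshape}). For some non-Lie groups no homological restriction is left at all: \emph{if $G$ is the group of $p$-adic integers, or any nontrivial profinite group of finite cohomological dimension, then every nonempty compactum is $G$-realizable} (Theorem~\ref{padic}).

Our second aim is a converse to Smith's Theorem that does not assume \ANR\ Shape. \emph{For $G$ finite of order $n$, a finite-dimensional 1-UV compactum is $G$-realizable if and only if it is $\Z_n$-acyclic} (Theorem~\ref{converse}). Among such compacta, \cite[Corollary 5.5]{vMW} applies exactly to those whose integral \v Cech cohomology is finitely generated.

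It is then natural to hope that every $\Z_n$-acyclic compactum is $\Z_n$-realizable. Our third aim is to disprove this. We find two further necessary conditions, one from covering spaces and one from complex K-theory. They show that \emph{neither the 1-UV hypothesis nor the finite-dimensionality can be dropped from Theorem~\ref{converse}} (Theorem~\ref{examples}). We do not obtain a characterization valid for all compacta when $G$ is finite, and we do not know whether realizability is a Shape invariant in general.

\subsection{Tools from Infinite-Dimensional topology}\label{tools}
We use the following theorems, for which see \cite{Chapman} and \cite{West70}. If $Y$ is a compact \AR, then $Y\times Q\approx Q$ (Edwards), and $Y^\infty\approx Q$ if $Y$ is nondegenerate. Homeomorphisms between Z-sets of $Q$ extend to homeomorphisms of $Q$. Every $Q$-manifold is homeomorphic to $T\times Q$ for a locally finite simplicial complex $T$. By Chapman's Complement Theorem, the complement of a cell-like Z-set in $Q$ is homeomorphic to $Q\times[0,\infty)$.

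\subsection{Organization of the paper}
Section~\ref{secbased} constructs the based-free actions. Section~\ref{secsemi} develops that construction into a criterion (Theorem~\ref{criterion}): to realize $X$, it suffices to map a semifree $G$-compactum with cell-like fixed point set onto $X$ by an invariant hereditary Shape equivalence. No local connectivity is asked of this compactum, so it can be built as an inverse limit. For profinite groups of finite cohomological dimension this takes a few lines. For finite groups it is done in Section~\ref{secsmith}, from finite-dimensional approximations to path spaces. Section~\ref{secobs} contains the counterexamples.

\tableofcontents

\section{Preliminaries}\label{prelim}

Cohomology of compacta is \v Cech cohomology. A nonempty compactum is \emph{$\Lambda$-acyclic} if its reduced cohomology with coefficients in $\Lambda$ vanishes. It is $\Z_n$-acyclic exactly when it is $\F_p$-acyclic for all primes $p$ dividing $n$. We use \emph{Smith's Theorem} in the following form \cite[Chapter III, Sections 7 and 10]{Bredon}. If $\Z_p$ acts on an $\F_p$-acyclic compactum, then the fixed point set is $\F_p$-acyclic. If the circle acts semifreely on $Q$, then the fixed point set is acyclic over $\mathbb Q$ and over every $\F_p$, hence over $\Z$.

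A compactum in an \ANR\ is \emph{1-UV} if each of its neighborhoods $U$ contains a neighborhood all of whose loops contract in $U$. This does not depend on the embedding, and it holds for inverse limits of simply connected finite complexes. A map $B\to C$ of compacta is \emph{Shape-trivial} if its composition with every map from $C$ to an \ANR\ is null-homotopic. A nonempty compactum is \emph{cell-like} if its identity map is Shape-trivial, and a map is cell-like if all of its point inverses are. A map from an inverse limit of compacta to an \ANR\ factors up to homotopy through one of the terms. Hence the limit of a sequence of nonempty compacta with Shape-trivial bonding maps is cell-like.

A surjection $q\colon V\to X$ of compacta is a \emph{hereditary Shape equivalence} if $q^{-1}(B)\to B$ is a Shape equivalence for every closed $B\subseteq X$. We need two facts about these.
\begin{enumerate}
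\item[(H1)] (Ancel \cite[Theorem 5.1]{Ancel}) A cell-like map onto $X$ is a hereditary Shape equivalence if it is one over each of countably many closed sets whose union has countable-dimensional complement in $X$. In particular, this is so if $\dim X<\infty$.
\item[(H2)] (Kozlowski, see \cite{Ancel} or \cite[Chapter 7]{Sakai}) The image of a compact \AR\ under a hereditary Shape equivalence is an \AR.
\end{enumerate}

\begin{lemma}\label{adjunction}
If $V$ is closed in a compact \AR\ $Y$ and $q\colon V\to X$ is a hereditary Shape equivalence, then $Y\cup_qX$ is an \AR.
\end{lemma}

\begin{proof}
The quotient map is $q$ over $X$ and is a homeomorphism over the complement of $X$, which is $\sigma$-compact. Apply (H1) and (H2).
\end{proof}

\begin{lemma}\label{ARlemma}
Let $K$ be a nonempty closed subset of a compactum $Y$ such that $Y\setminus K$ is an \ANR. If $\id_Y$ is homotopic rel $K$ to a map that factors through an \AR, then $Y$ is an \AR.
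\end{lemma}

\begin{proof}
Let $H$ be the homotopy, and embed $Y$ in $Q$. As $H_1$ factors through an \AR, it extends to a map $\rho\colon Q\to Y$. Choose a retraction $r\colon O\to Y\setminus K$ of an open neighborhood $O$ of $Y\setminus K$ in $Q\setminus K$, with $O$ so small that $d(r(x),x)<d(x,K)$ on $O$. For $x\in O$, let $\gamma_x$ be the path in $Y$ that follows $H$ from $r(x)$ to $\rho(r(x))$ and then follows the image under $\rho$ of the segment from $r(x)$ to $x$. If $x$ tends to a point $k\in K$, then $\gamma_x$ tends uniformly to $k$.

Let $\mu\colon Q\setminus K\to[0,1]$ be $0$ on $Y\setminus K$ and $1$ on a neighborhood of the complement of $O$. The map that equals $\gamma_x(\mu(x))$ on $O$ and $\rho$ elsewhere is a retraction of $Q$ onto $Y$.
\end{proof}

We will use three times the following device from obstruction theory. Let $a\colon F'\to F$ be a cellular map between complexes of dimension at most $r$, where $r\ge2$. Suppose that $a$ maps an $r$-cell $e$ into a connected subcomplex $S$, and that $u(e)\in H_r(S)$ is a spherical class. Pinch a sphere off the interior of $e$ and map it into $S$ by a representative of $-u(e)$. This changes $a$ only inside $e$, keeps the image of $e$ in $S$, and replaces the chain $a_\#(e)$ by $a_\#(e)-u(e)$. Doing so for all $r$-cells is called \emph{altering $a$ by $u$}. If a finite group permutes the $r$-cells of $F'$ freely and the data are equivariant, we alter $a$ on one cell of each orbit and extend equivariantly.

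For a finite group $\Gamma$, we write $E\Gamma$ for the bar construction. It is a contractible free $\Gamma$-complex with finite skeleta, and it is natural in $\Gamma$.

\section{Based-free actions of compact groups}\label{secbased}

Let $G$ be a nontrivial compact group. By the Peter--Weyl Theorem there are closed normal subgroups $N_1,N_2,\dots$ with trivial intersection such that each $G_i=G/N_i$ is a nontrivial Lie group. Let $E_i$ be a locally compact \AR\ on which $G_i$ acts freely, for instance the complement of the fixed point of the standard based-free action \cite[Theorem 3.1]{vMW}. Fix a contraction $h_i\colon E_i\times[0,1]\to E_i$ to a point $b_i$, and put $b=(b_i)_i$.

The group $G$ acts freely on $\prod_iE_i$, but this product is not locally compact. We will cut it down to a locally compact space in which a very small move makes room to contract all but finitely many coordinates.

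\begin{lemma}\label{gauge}
For every compact $B_i\subseteq E_i$ there is a proper invariant map $\lambda_i\colon E_i\to[0,\infty)$ that vanishes on $B_i\cup\{b_i\}$ and satisfies
$$\lambda_i(h_i(x,s))\le\lambda_i(x)+2^{-i}\qquad(x\in E_i,\ 0\le s\le1).$$
\end{lemma}

\begin{proof}
Exhaust $E_i$ by compact invariant sets $D_0,D_1,\dots$ with $B_i\cup\{b_i\}\subseteq D_0$ and $h_i(D_k\times[0,1])\subseteq\Int D_{k+1}$. Let $\ell_k\colon E_i\to[0,1]$ be an invariant map that is $0$ on $D_k$ and $1$ off $D_{k+1}$, and put $\ell=\sum_k\ell_k$. If $k$ is least with $x\in D_k$, then $\ell(x)\ge k-1$ and $\ell(h_i(x,s))\le k+1$. So $\lambda_i=2^{-i-1}\ell$ will do.
\end{proof}

The sets $B_i$ will matter only in the next section. Put
$$W=\Big\{(t,x)\in[0,\infty)\times\prod_iE_i:\ \lambda_i(x_i)\le t\text{ for all }i\Big\}.$$
The coordinate $t$ is a proper map on $W$, so $W$ is locally compact. Let $\hat W=W\cup\{\infty\}$ be its one-point compactification, with $t(\infty)=\infty$. The diagonal action of $G$ on $W$ is free, and it extends to a based-free action on $\hat W$.

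\begin{theorem}\label{basedfree}
The space $\hat W$ is an \AR. Consequently, every nontrivial compact group acts based-freely on $Q$.
\end{theorem}

\begin{proof}
Let $W_m=\{(t,x)\in W:x_i=b_i\text{ for }i>m\}$. Subtracting $\max_{i\le m}\lambda_i(x_i)$ from $t$ shows that $W_m\approx[0,\infty)\times E_1\times\dots\times E_m$. Increasing $t$ to infinity contracts $\hat W_m=W_m\cup\{\infty\}$ to $\infty$, so $\hat W_m$ is an \AR\ by Lemma~\ref{ARlemma}. In the same way, $\hat W$ is contractible.

Deform $\hat W$ into $\hat W_m$, keeping $\infty$ fixed, by first increasing $t$ by $2^{-m}$ and then applying $h_i$ to $x_i$ for all $i>m$ at once. By Lemma~\ref{gauge}, this deformation stays in $\hat W$. It never lowers $t$, it raises $t$ by at most $2^{-m}$, and it leaves $x_1,\dots,x_m$ alone. Hence if $w_m\to w$ in $\hat W$ and $w_m'$ is on the track of $w_m$ under the $m$-th deformation, then $w_m'\to w$. By compactness, the diameters of the tracks tend uniformly to $0$.

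Thus $\hat W$ is $\varepsilon$-dominated by an \AR\ for every $\varepsilon>0$. By Hanner's criterion~\cite{Hanner} it is an \ANR, hence an \AR. The diagonal action on $\hat W^\infty\approx Q$ is based-free.
\end{proof}

\begin{corollary}\label{toQ}
If $X$ is the fixed point set of a semifree action of $G$ on a compact \AR\ $Y$, then $X$ is $G$-realizable. Moreover, each Z-set copy of $X$ in $Q$ is the fixed point set of semifree $G$-actions with arbitrarily small orbits.
\end{corollary}

\begin{proof}
Give $Q$ a based-free action. The diagonal action on $Y\times Q\approx Q$ is semifree, and its fixed point set is a Z-set copy of $X$. A homeomorphism of $Q$ carries this copy to any other. Finally, by \cite[Theorem 4.4]{vMW}, a semifree action of a compact group on $Q$ whose fixed point set is a Z-set can be exchanged for one that has the same fixed point set and arbitrarily small orbits.
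\end{proof}

So all of our realization theorems hold with small orbits, and we will not repeat this.

\section{From based-free actions to prescribed fixed point sets}\label{secsemi}

Throughout this section, $G$ is a nontrivial compact group.

\subsection{A criterion for realizability}

\begin{proposition}\label{embedding}
Let $V$ be a semifree $G$-compactum whose fixed point set $C$ is cell-like. Then $V$ embeds equivariantly in a compact \AR\ $Y$ with a semifree $G$-action such that $Y^G=C$.
\end{proposition}

\begin{proof}
Embed $V/G$ as a Z-set in a Hilbert cube $Z$ on which $G$ acts trivially. Let $\omega\colon V\to Z$ be the orbit map, and identify $C$ with $\omega(C)$. Write $Z\setminus C=Q\times[0,\infty)$ as in Section~\ref{tools}. The second coordinate extends to a map $\tau\colon Z\to[0,\infty]$ with $\tau^{-1}(\infty)=C$. For $z\notin C$, let $z+s$ be the point obtained by adding $s$ to this coordinate.

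We first map $V$ to $\hat W$. The Lie group $G_i$ acts freely on $(V\setminus C)/N_i$, which is therefore a principal $G_i$-bundle \cite[Chapter II, Theorem 5.8]{Bredon}. The associated bundle with fiber the \AR\ $E_i$ has a section. This gives an equivariant map $\kappa_i\colon V\setminus C\to E_i$. Construct $W$ using the compact sets $B_i=\kappa_i(\{v:\tau\omega(v)\le i\})$. Then locally all but finitely many of the functions $\lambda_i\kappa_i$ vanish, so
$$\kappa(v)=\Big(\tau\omega(v)+\sup_i\lambda_i\kappa_i(v),\ (\kappa_i(v))_i\Big)$$
is a continuous equivariant map $V\setminus C\to W$. It extends continuously to $V$ by $\kappa(C)=\infty$. The map $(\omega,\kappa)\colon V\to Z\times\hat W$ is an embedding, because $\omega$ separates orbits and $\kappa$ is injective on each orbit.

Choose a continuous nonincreasing $\varepsilon\colon[0,\infty)\to(0,1]$ such that
$$d(z,z+s)\le\frac1{1+\tau(z)}\qquad\text{whenever } z\notin C\text{ and }0\le s\le\varepsilon(\tau(z)).$$
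Put $z_\theta=z+\theta\varepsilon(\tau(z))$ for $z\notin C$, and $z_\theta=z$ for $z\in C$. Then $z_\theta$ is continuous in $(z,\theta)\in Z\times[0,1]$. Next choose a continuous nondecreasing $\psi\colon[0,\infty)\to[0,\infty)$ with $t(\kappa(v))\le\psi(\tau\omega(v))$ on $V\setminus C$. Define $\Phi\colon Z\to[0,\infty]$ to be $\infty$ on $C$ and
$$\Phi(z)=\psi(\tau(z))+\int_0^{\tau(z)}\frac{ds}{\varepsilon(s)}$$
elsewhere. Then $\Phi$ is continuous and $\Phi(z_1)\ge\Phi(z)+1$. Let
$$Y=\{(z,w)\in Z\times\hat W:t(w)\le\Phi(z)\}.$$
This is a semifree $G$-compactum that contains the copy of $V$, and its fixed point set is $K=C\times\{\infty\}$.

The space $Y\setminus K$ is an \ANR, since it is the union of two open subsets that are \ANR's. One is $\{(z,w):t(w)<\Phi(z)\}$, which is open in $Z\times W$. The other is the part of $Y$ where $z\notin C$. It is defined by a continuous lower bound for $\tau(z)$ in terms of $w$, so it is homeomorphic to $Q\times[0,\infty)\times W$.

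Define $\sigma\colon Z\to Y$ by $\sigma(z)=(z,(\Phi(z),b))$, where $(\infty,b)$ means $\infty$. Move each $(z,w)\in Y$ through the following stages, leaving the second coordinate alone if $w=\infty$.
\begin{enumerate}
\item Move $z$ to $z_1$ along the path $z_\theta$.
\item Increase $t$ by $1$.
\item Contract all coordinates $x_i$ to $b_i$ by means of the $h_i$.
\item Increase $t$ to $\Phi(z_1)$, linearly with respect to a homeomorphism $[0,\infty]\approx[0,1]$.
\item Return from $\sigma(z_1)$ to $\sigma(z)$ along $\sigma(z_\theta)$.
\end{enumerate}
This is a homotopy in $Y$, rel $K$, from $\id_Y$ to a map that factors through $Z$. Lemma~\ref{ARlemma} completes the proof.
\end{proof}

\begin{theorem}\label{criterion}
Let $V$ be a semifree $G$-compactum with cell-like fixed point set. If there is an invariant hereditary Shape equivalence $q\colon V\to X$, then $X$ is $G$-realizable. In particular, all cell-like compacta are $G$-realizable.
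\end{theorem}

\begin{proof}
Take $Y\supseteq V$ from Proposition~\ref{embedding}. By Lemma~\ref{adjunction}, $Y\cup_qX$ is a compact \AR. It inherits an action that is trivial on $X$ and free on $Y\setminus V$. Apply Corollary~\ref{toQ}.
\end{proof}

\subsection{Profinite groups of finite cohomological dimension}

These groups include the $p$-adic integers and the free profinite groups. For the $p$-adic integers the next lemma is known. It is usually attributed to unpublished work of Bestvina and Edwards; see \cite[Section 3]{Dr15} for constructions of this kind, which go back to Floyd.

\begin{lemma}\label{freeCE}
A nontrivial profinite group $G$ of finite cohomological dimension acts freely on a cell-like compactum $\Omega$.
\end{lemma}

\begin{proof}
There is an $r\ge2$ such that $H^{r+1}(G;M)=0$ for all discrete $G$-modules $M$ \cite[Chapter I, Section 3.2]{Serre}. Let $\Gamma$ be a finite quotient of $G$, and put $M=H_r(E\Gamma^{(r)})=\pi_r(E\Gamma^{(r)})$. The equivariant cocycle $e\mapsto\partial e$ on the $(r+1)$-cells represents a class in $H^{r+1}(\Gamma;M)$. Since $H^{r+1}(G;M)$ is the direct limit of the cohomology groups of the finite quotients, this class vanishes on every sufficiently large finite quotient $\Gamma'$.

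For the natural map $a\colon E\Gamma'\to E\Gamma$, there is thus an equivariant $r$-cochain $u$ with $a_\#(\partial e)=u(\partial e)$ for all $(r+1)$-cells $e$. Altering $a$ by $u$ yields an equivariant map $E\Gamma'^{(r)}\to E\Gamma^{(r)}$ that is zero on $H_r$. It is null-homotopic, since both complexes are $r$-dimensional and $(r-1)$-connected. Repeat this along a cofinal sequence of finite quotients, and let $\Omega$ be the inverse limit.
\end{proof}

\begin{theorem}\label{padic}
If $G$ is a nontrivial profinite group of finite cohomological dimension, then a compactum is $G$-realizable if and only if it is nonempty.
\end{theorem}

\begin{proof}
Necessity follows from the fixed point property of $Q$. Conversely, let $x_0\in X$ and put $V=(X\times\Omega)/(\{x_0\}\times\Omega)$. The action on $\Omega$ induces a based-free action on $V$, and the projection $q\colon V\to X$ is invariant and cell-like. It is a hereditary Shape equivalence over $\{x_0\}$ and over every closed set $B$ missing $x_0$, where it is the projection $B\times\Omega\to B$. Now apply (H1) and Theorem~\ref{criterion}.
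\end{proof}

\subsection{Acyclic \ANR\ Shapes}

For Lie groups, the sufficiency in the following theorem is \cite[Corollary 5.2]{vMW}. The proof there uses the fact that $G$ is an \ANR.

\begin{theorem}\label{anrshape}
Let $X$ be a compactum with the Shape of a compact \ANR, and let $G$ be any nontrivial compact group. If $X$ is $\Z$-acyclic, then it is $G$-realizable. If $G$ contains a circle, the converse holds too.
\end{theorem}

\begin{proof}
The converse is Smith's Theorem. By \cite[Theorem 5.1]{vMW}, for every compact group $G$, a compactum with the Shape of a $G$-realizable \ANR\ is $G$-realizable. So we may assume that $X$ is an acyclic compact \ANR. Its suspension is then contractible, and hence so is its join with any nonempty finite set.

Give $Q$ a based-free $G$-action, and let $K$ be one free orbit. Form $Y$ from $Q\times X$ by collapsing $\{k\}\times X$ to a point, again called $k$, for each $k\in K$. Then $G$ acts semifreely on $Y$ with fixed point set a copy of $X$, and $Y\setminus K$ is an \ANR. Fix $x_0\in X$. By Lemma~\ref{ARlemma} and Corollary~\ref{toQ}, it is enough to deform $\id_Y$ rel $K$ to the map $[y,x]\mapsto[y,x_0]$, which factors through $Q$.

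As in the proof of Dugundji's Extension Theorem, choose a locally finite partition of unity $(\mu_\alpha)$ on $Q\setminus K$ and points $k_\alpha\in K$ such that $d(y,k_\alpha)\le2d(y,K)$ whenever $\mu_\alpha(y)>0$. Let $\mu$ be the canonical map from $Q\setminus K$ to the nerve. Let $\beta$ be the map from the nerve to $Q$ that is affine on simplices and sends the vertex $\alpha$ to $k_\alpha$.

For a simplex $\sigma$ of the nerve, form $R_\sigma$ from $\sigma\times X$ by collapsing $\{\alpha\}\times X$ to a point for each vertex $\alpha$. This is a compact \ANR\ with the homotopy type of the join of $X$ with the vertex set of $\sigma$, so it is an \AR. By induction over the simplices, there is a homotopy $\Theta$ of $\bigcup_\sigma R_\sigma$ from the identity to $[\nu,x]\mapsto[\nu,x_0]$ that keeps each $R_\sigma$ in itself. Since $\beta$ sends vertices into $K$, the map $\beta\times\id_X$ induces a map $\bigcup_\sigma R_\sigma\to Y$.

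For $y\notin K$, move $[y,x]$ along a segment of $Q$ to $[\beta\mu(y),x]$, then by the image of $\Theta$ to $[\beta\mu(y),x_0]$, and then back along the segment to $[y,x_0]$. The first coordinate stays in the convex hull of $y$ and those $k_\alpha$ for which $\mu_\alpha(y)>0$. These hulls converge to $k$ when $y\to k\in K$. Hence the homotopy extends by the identity over $K$.
\end{proof}

\section{A converse to P.\ A.\ Smith's Theorem without \ANR\ Shape}\label{secsmith}

\begin{theorem}\label{converse}
Let $G$ be a nontrivial compact Lie group. Put $\Lambda=\Z_n$ if $G$ is finite of order $n$, and $\Lambda=\Z$ otherwise. A finite-dimensional 1-UV compactum $X$ is $G$-realizable if and only if it is $\Lambda$-acyclic.
\end{theorem}

The substance of this theorem is the sufficiency for finite groups. The idea is as follows. The loop space of $X$, understood as an inverse system, is $\Z_n$-acyclic. So the path fibration maps a contractible space onto $X$ with $\Z_n$-acyclic fibers. In the spirit of Jones~\cite{Jones}, we attach free cells to make these fibers cell-like, and then appeal to Theorem~\ref{criterion}. To obtain compact spaces we must cut off at a finite dimension. This destroys the contractibility of the path space, and we recover it by repeating the construction infinitely often.

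Until Section~\ref{iterate}, $G$ is finite of order $n$, and $X$ is a finite-dimensional $\Z_n$-acyclic 1-UV compactum. In particular, $X$ is a continuum.

\subsection{Complexes over neighborhoods}

\begin{lemma}\label{nbhds}
For some $d\ge3$, the space $X$ embeds in $\R^d$ as the intersection of simply connected compact polyhedra $K_1\supseteq K_2\supseteq\cdots$.
\end{lemma}

\begin{proof}
Embed $X$ in $\R^m=\R^m\times\{0\}\subseteq\R^{m+3}$. Let $U$ be an open neighborhood of $X$ in $\R^m$, and let $B$ be an open ball about $0$ in $\R^3$. Choose a connected compact polyhedron $P$ with $X\subseteq P\subseteq U$ whose loops contract in $U$. Attach finitely many disks to $P$ to obtain a simply connected polyhedron $P'$. There are a PL map $P'\to U$ extending the inclusion and a PL map $P'\to B$ that sends $P$ to $0$ and embeds the wedge of spheres $P'/P$. Together they embed $P'$ in $U\times B$. A regular neighborhood of the image is a simply connected neighborhood of $X$ inside $U\times B$.
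\end{proof}

Triangulate the $K_j$ with meshes tending to $0$, so that each simplex of $K_{j+1}$ lies in a simplex of $K_j$. If $\sigma$ is a simplex of $K_k$ and $j\le k$, let $\sigma^j$ be the smallest simplex of $K_j$ that contains $\sigma$. We pass to subsequences of $(K_j)$ without changing the notation.

\begin{definition}
A \emph{complex over $K_j$} is a CW complex $F$ with finite skeleta that is the union of nonempty subcomplexes $F(\sigma)$, one for each simplex $\sigma$ of $K_j$, such that $F(\sigma)\cap F(\tau)=F(\sigma\cap\tau)$, where $F(\emptyset)=\emptyset$. These subcomplexes are its \emph{blocks}. The \emph{carrier} of a cell or point of $F$ is the smallest simplex whose block contains it. For a subcomplex $S$ of $K_j$, put $F(S)=\bigcup_{\sigma\subseteq S}F(\sigma)$.

Let $F'$ be a complex over $K_k$, where $k\ge j$. A cellular map $F'\to F$, or a homomorphism of chain groups, is \emph{carried} if it takes each $F'(\sigma)$ into $F(\sigma^j)$. A \emph{tower} is a sequence of complexes $F_j$ over $K_j$ with carried bonding maps $F_{j+1}\to F_j$. It is \emph{acyclic mod $n$} if for all $i$ and $j$ there is a $k\ge j$ such that
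$$\tilde H_i(F_k(\sigma);\Z_n)\to\tilde H_i(F_j(\sigma^j);\Z_n)$$
is zero for every simplex $\sigma$ of $K_k$.
\end{definition}

Let $(F_j)$ be a tower and $\Gamma$ a finite group. By induction on $\dim\sigma$, form the joins
$$A_j(\sigma)=\big(F_j(\sigma)\cup A_j(\partial\sigma)\big)*E\Gamma,$$
using a new copy of $E\Gamma$ each time. The result is a complex $A_j\supseteq F_j$ over $K_j$ with contractible blocks. The group $\Gamma$ preserves the blocks, fixes $F_j$, and permutes the other cells freely. The bonding maps extend, one orbit of cells at a time, to equivariant carried maps $A_{j+1}\to A_j$. We call the tower $(A_j)$ the \emph{$\Gamma$-filling} of $(F_j)$.

A \emph{coefficient system} $M$ on $K_j$ is a family of subgroups $M(\tau)$ of an abelian group, indexed by the simplices of $K_j$, with $M(\tau')\subseteq M(\tau)$ whenever $\tau'\subseteq\tau$. For a complex $F$ over $K_k$, $k\ge j$, let $C^*(F;M)$ consist of the cellular cochains whose value on each cell with carrier $\sigma$ lies in $M(\sigma^j)$. This is a cochain complex, and it is natural for carried maps. Relative cochains and the exact sequence of a pair are as usual.

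\begin{lemma}\label{vanishing}
Let $(A_k)$ be a filling of a tower $(F_k)$ that is acyclic mod $n$, and let $M$ be a coefficient system on some $K_j$. Then
\begin{enumerate}
\item $A_k(S)\simeq S$ for all subcomplexes $S$ of $K_k$, and $H^i(A_k;M)=0$ for $i>d$;
\item multiplication by $n$ is bijective on $\varinjlim_kH^i(A_k,F_k;M)$ for all $i$;
\item multiplication by $n$ is bijective on $\varinjlim_kH^i(F_k;M)$ for $i>d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $A_k$ and $K_k$ are complexes over $K_k$ with contractible blocks. Induction over cells gives carried maps between them that are inverse to each other up to block-preserving cellular homotopies. As $\dim K_k\le d$, this proves (1). Statement (3) follows from (1), (2), and the exact sequence of the pair.

For (2), let $T_k$ be the algebraic mapping cone of multiplication by $n$ on $C_*(A_k,F_k)$. It is free, its basis elements have carriers, and the $i$-th homology group of its block $T_k(\sigma)$ is naturally $\tilde H_{i-1}(F_k(\sigma);\Z_n)$. We claim that for all $m$ and $l$ there are $k\ge l$ and carried homomorphisms $D$ of degree one such that the bonding map $T_k\to T_l$ equals $\partial D+D\partial$ in degrees at most $m$.

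This is trivial for $m<0$. Given $m$ and $l$, choose $l'$ so that $T_{l'}\to T_l$ is zero on the $m$-th homology of all blocks. By induction on $m$, choose $k$ and $D'$ that work for $a\colon T_k\to T_{l'}$ in degrees less than $m$. In those degrees, let $D$ be $D'$ followed by $T_{l'}\to T_l$. If $e$ is a basis element of $T_k$ of degree $m$ with carrier $\sigma$, then $a(e)-D'\partial e$ is a cycle of $T_{l'}(\sigma^{l'})$. Its image bounds a chain of $T_l(\sigma^l)$, which we take as $De$. This proves the claim.

By the claim, the complexes of $M$-valued cochains on the $T_k$ have an acyclic direct limit. Up to a shift of degree, this limit is the mapping cone of multiplication by $n$ on $\varinjlim_kC^*(A_k,F_k;M)$, and (2) follows.
\end{proof}

\subsection{Finite-dimensional path spaces}

\begin{lemma}\label{paths}
After passing to a subsequence, there is a tower $(L_j)$ of simply connected complexes of dimension at most $d$ that is acyclic mod $n$, and there are null-homotopic maps $\eta_j\colon L_j\to K_j$ with $\eta_j(L_j(\sigma))\subseteq\sigma$ for all $\sigma$.
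\end{lemma}

\begin{proof}
Base all loops and paths at a point of $X$. Let $P_j\to K_j$ be the path fibration, and let $P_j(\sigma)\simeq\Omega K_j$ be the preimage of $\sigma$. Since $K_j$ is finite and simply connected, $\Omega K_j$ is a connected H-space with finitely generated homotopy groups. It therefore has the homotopy type of a complex with finite skeleta~\cite{Wall}.

Let $p$ be a prime dividing $n$. The direct limit over $j$ of the Serre spectral sequences of these fibrations has
$$E_2=H^*(X;\F_p)\otimes\varinjlim_jH^*(\Omega K_j;\F_p)$$
and converges to the cohomology of a point. As $X$ is $\F_p$-acyclic, we get $\varinjlim_j\tilde H^i(\Omega K_j;\F_p)=0$ for all $i$. The terms are finite-dimensional, so for all $i$ and $j$ the map $\tilde H_i(\Omega K_k;\F_p)\to\tilde H_i(\Omega K_j;\F_p)$ is zero for large $k$. The coefficient exact sequences give the same statement for $\Z_n$.

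Construct a complex $F_j$ over $K_j$ and a map $F_j\to P_j$ that restricts to weak equivalences $F_j(\sigma)\to P_j(\sigma)$. Inductively, $F_j(\sigma)$ is the mapping cylinder of a cellular map from $F_j(\partial\sigma)$ to a model of $P_j(\sigma)$ with finite skeleta. By the gluing lemma, $F_j\to P_j$ is a weak equivalence, so $F_j$ is contractible. Lifting cell by cell gives carried maps $F_{j+1}\to F_j$ that agree with the inclusions $P_{j+1}\subseteq P_j$ up to homotopies respecting the blocks. The inclusion $P_k(\sigma)\subseteq P_j(\sigma^j)$ is equivalent to $\Omega K_k\subseteq\Omega K_j$, so the tower $(F_j)$ is acyclic mod $n$.

Let $L_j$ be the $d$-skeleton of $F_j$, and let $\eta_j$ be the composition $L_j\to P_j\to K_j$. All requirements are now met, except possibly for acyclicity in degree $d$. To achieve it we change the bonding maps.

Fix $j$, and let $M(\tau)$ be the group of $d$-dimensional boundaries of $F_j(\tau)$ with coefficients in $\Z_n$. Then $e\mapsto\partial e$ is a cocycle in $C^{d+1}(F_j;M)$. Since $nM=0$, Lemma~\ref{vanishing}(3) gives $\varinjlim_kH^{d+1}(F_k;M)=0$. So for some bonding map $a\colon F_k\to F_j$ there is a $u\in C^d(F_k;M)$ such that $a_\#(\partial e)=u(\partial e)$ mod $n$ for all $(d+1)$-cells $e$ of $F_k$.

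The value of $u$ on a $d$-cell with carrier $\sigma$ lifts to an integral boundary of $F_j(\sigma^j)$. Such a boundary is a combination of attaching maps, so it is spherical in the connected complex $L_j(\sigma^j)$. Altering $a|L_k$ by these lifts gives a carried map $a'\colon L_k\to L_j$ that annihilates, mod $n$, the $d$-dimensional boundaries of $F_k$.

Choose $l>k$ so that $F_l\to F_k$ is zero on the reduced mod $n$ homology of blocks in all degrees up to $d$. Then
$$L_l\longrightarrow L_k\overset{a'}\longrightarrow L_j$$
is zero on all reduced mod $n$ homology of blocks. Indeed, below degree $d$ the first map is already zero, and in degree $d$ it sends cycles to boundaries of $F_k$. Use this composition as a new bonding map, and continue from $l$.
\end{proof}

\subsection{Attaching free cells}

\begin{proposition}\label{onestep}
There are a finite-dimensional semifree $G$-compactum $J$ and an invariant cell-like map $q\colon J\to X$ such that $J^G$ is 1-UV and $\Z_n$-acyclic, and $q|J^G$ is Shape-trivial.
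\end{proposition}

\begin{proof}
Let $(A_j)$ be the $G$-filling of the tower $(L_j)$ of Lemma~\ref{paths}, and let $J_j$ be the $(d+1)$-skeleton of $A_j$. Again we change the bonding maps on the top cells.

Fix $j$, and let $M(\tau)=H_{d+1}(J_j(\tau))$, the group of $(d+1)$-cycles of $A_j(\tau)$. These cycles are spherical, as $J_j(\tau)$ is $d$-connected. The group $G$ acts on the complex
$$\mathcal C^*=\varinjlim_kC^*(A_k,L_k;M)$$
by $(gc)(e)=g\,c(g^{-1}e)$. Since $G$ permutes the cells outside $L_k$ freely, each $\mathcal C^i$ is a direct limit of coinduced modules and so has no higher $G$-cohomology. Hence there is a spectral sequence
$$H^s(G;H^i(\mathcal C^*))\Longrightarrow H^{s+i}((\mathcal C^*)^G).$$
By Lemma~\ref{vanishing}(2), the order of $G$ is invertible on $H^i(\mathcal C^*)$, so the terms with $s>0$ vanish. By Lemma~\ref{vanishing}(1) and $\dim L_k\le d$, we have $H^{d+2}(\mathcal C^*)=0$. Therefore $H^{d+2}((\mathcal C^*)^G)=0$.

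Apply this to the equivariant cocycle $e\mapsto\partial e$ on the $(d+2)$-cells of $A_j$. For some bonding map $a\colon A_k\to A_j$ with $k>j$, there is an equivariant $u\in C^{d+1}(A_k,L_k;M)$ with $a_\#(\partial e)=u(\partial e)$ for all $(d+2)$-cells $e$ of $A_k$. Altering $a|J_k$ by $u$ gives an equivariant carried map $J_k\to J_j$ that annihilates all $(d+1)$-dimensional boundaries of $A_k$. Pass to a subsequence with these bonding maps, and put $J=\varprojlim J_j$. This is a semifree $G$-compactum of dimension at most $d+1$, and $J^G=\varprojlim L_j$ is 1-UV.

For $v=(v_j)\in J$, consider the union of those simplices $\tau$ of $K_j$ for which $v_j\in J_j(\tau)$. These compact sets decrease with $j$, because the bonding maps are carried. Their diameters tend to $0$, because all of the simplices in question contain the carrier of $v_j$. Let $q(v)\in X$ be their common point. For $x\in X$, let $S_j(x)$ be the union of the simplices of $K_j$ that contain $x$. Then
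$$q(v)=x\iff v_j\in J_j(S_j(x))\text{ for all }j.$$
This is a closed condition on $(v,x)$, so $q$ is continuous. Clearly $q$ is invariant, and $q^{-1}(x)=\varprojlim J_j(S_j(x))$.

As $S_j(x)$ is contractible, Lemma~\ref{vanishing}(1) shows that $J_j(S_j(x))$ is the $(d+1)$-skeleton of a contractible complex. In particular, its $(d+1)$-cycles are boundaries of $A_j$. So the bonding maps between these skeleta are zero on $H_{d+1}$, hence null-homotopic. Thus $q$ is cell-like. By the Vietoris--Begle Theorem $J$ is $\Z_n$-acyclic. Smith's Theorem, applied to subgroups of prime order, shows that $J^G$ is $\Z_n$-acyclic too.

Finally, if $v\in J^G$, then $q(v)$ and $\eta_j(v_j)$ lie in a common simplex of $K_j$. Since $\eta_j$ is null-homotopic, $q|J^G$ is null-homotopic in every $K_j$. Every map from $X$ to an \ANR\ extends over some $K_j$, so $q|J^G$ is Shape-trivial.
\end{proof}

\subsection{Iteration}\label{iterate}

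\begin{lemma}\label{insert}
Let $G$ be finite, let $V$ and $J$ be finite-dimensional semifree $G$-compacta, and let $q\colon J\to V^G$ be an invariant cell-like map. Then $q$ extends to an equivariant cell-like map $V'\to V$, where $V'\supseteq J$ is a finite-dimensional semifree $G$-compactum with fixed point set $J^G$.
\end{lemma}

\begin{proof}
An embedding $\iota\colon J\to[0,1]^m$ gives an equivariant embedding $y\mapsto(\iota(g^{-1}y))_{g\in G}$ of $J$ in a finite-dimensional cube $B$ whose coordinates are permuted by $G$. By (H1) and Lemma~\ref{adjunction}, $B'=B\cup_qV^G$ is an \AR. It inherits a $G$-action for which the cell-like quotient map $\rho\colon B\to B'$ is equivariant.

We extend the inclusion $V^G\subseteq B'$ to an equivariant map $\gamma\colon V\to B'$. The orbit space of $V\setminus V^G$ is finite-dimensional, so it is covered by finitely many discrete families of closed sets over which the orbit map is trivial. Lifting each family gives closed subsets $D_1,\dots,D_s$ of $V\setminus V^G$ whose translates cover it, with $gD_i\cap D_i=\emptyset$ for $g\ne1$. Suppose that $\gamma$ is defined on the closed invariant set $T=V^G\cup GD_1\cup\dots\cup GD_{i-1}$. Extend it over $T\cup D_i$, using that $B'$ is an \AR, and then over $T\cup GD_i$ by equivariance. The result is well defined and continuous, because the closed sets $T\cup gD_i$ meet only in $T$.

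Now let $V'=\{(v,y)\in V\times B:\gamma(v)=\rho(y)\}$. The point inverses of the projection $V'\to V$ are copies of those of $\rho$. Over $V^G$ this projection is $q\colon J\to V^G$, and over $V\setminus V^G$ the action is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Necessity is Smith's Theorem, applied to subgroups of prime order or to a circle in $G$.

Suppose that $X$ is $\Z$-acyclic. The obstructions to contracting the finite-dimensional space $X$ in the simply connected polyhedron $K_j$ of Lemma~\ref{nbhds} lie in the groups $H^i(X;\pi_i(K_j))=0$. So $X$ is cell-like, and Theorem~\ref{criterion} applies.

Now let $G$ be finite of order $n$, and let $X$ be $\Z_n$-acyclic. Put $V_0=C_0=X$, with the trivial action. Suppose that $V_m$ is a finite-dimensional semifree $G$-compactum whose fixed point set $C_m$ is 1-UV and $\Z_n$-acyclic. Apply Proposition~\ref{onestep} to $C_m$, and then apply Lemma~\ref{insert}. We obtain $V_{m+1}$ with the same properties, and an equivariant cell-like map $V_{m+1}\to V_m$ whose restriction $C_{m+1}\to C_m$ is Shape-trivial.

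The inverse limit $V=\varprojlim V_m$ is a semifree $G$-compactum, and its fixed point set $\varprojlim C_m$ is cell-like. By (H1), each $V_{m+1}\to V_m$ is a hereditary Shape equivalence, so the point inverses of $V_m\to X$ are cell-like. Those of the invariant map $V\to X$ are their inverse limits, and so are cell-like as well. Since $\dim X<\infty$, this map is a hereditary Shape equivalence by (H1). Theorem~\ref{criterion} completes the proof.
\end{proof}

The suspension of a continuum is 1-UV, and a nonempty compactum is $\Z_n$-acyclic exactly when its suspension is. So in finite dimensions, the converse to Smith's Theorem always holds after one suspension.

\begin{corollary}\label{suspension}
Let $G$ be finite of order $n>1$, and let $X$ be a nonempty finite-dimensional compactum. The suspension of $X$ is $G$-realizable if and only if $X$ is $\Z_n$-acyclic.
\end{corollary}

\section{Acyclic compacta that are not fixed point sets}\label{secobs}

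\subsection{Two necessary conditions}

In this subsection, $p$ is a prime and $X$ is the fixed point set of a homeomorphism of $Q$ of period $p$. Smith theory in covering spaces was used in \cite{CWY} for coverings of the ambient space. The Hilbert cube has no nontrivial coverings, but the neighborhoods of $X$ may have them.

\begin{theorem}\label{covering}
Let $f\colon X\to P$ be a map to a compact polyhedron, and let $\tilde X$ be the pull-back of a regular covering of $P$ whose group $\pi$ is finite or infinite cyclic. Then the compactly supported cohomology $\bigoplus_iH^i_c(\tilde X;\F_p)$ is a finitely generated $\F_p\pi$-module.
\end{theorem}

\begin{proof}
The ring $R=\F_p\pi$ is Noetherian. Extend $f$ over a neighborhood of $X$ in the orbit space. This gives an invariant extension over an invariant open neighborhood $U$ of $X$ in $Q$. Write the $Q$-manifold $(Q\setminus X)/\Z_p$ as $T\times Q$. The image of $Q\setminus U$ is compact, so it misses $T'\times Q$ for a subcomplex $T'$ that contains all but finitely many simplices of $T$. Let $N$ be the union of $X$ and the preimage of $T'\times Q$. This is a compact invariant neighborhood of $X$ in $U$. It is an \ANR, since its open subsets $\Int N$ and $N\setminus X$ are.

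On the pull-back $\tilde N$, the group $\Z_p$ acts with fixed point set $\tilde X$, and this action commutes with that of $\pi$. A domination of $N$ by a finite complex lifts to a proper $\pi$-equivariant domination of $\tilde N$. Hence $\bigoplus_iH_c^i(\tilde N;\F_p)$ is finitely generated over $R$.

Let $\mathcal H$ be the reduced $\Z_p$-equivariant Borel cohomology, over $\F_p$, of the one-point compactification of $\tilde N$. Let $c$ generate $H^2(B\Z_p;\F_p)$. The term $E_2=H^*(\Z_p;H^*_c(\tilde N;\F_p))$ of the Borel spectral sequence is finitely generated over the Noetherian ring $R[c]$, and therefore so is $\mathcal H$. The Localization Theorem, which holds for all compact spaces \cite[Theorem 4.2]{Quillen}, gives an $R$-linear isomorphism
$$\mathcal H[c^{-1}]\cong H_c^*(\tilde X;\F_p)\otimes H^*(B\Z_p;\F_p)[c^{-1}].$$
In degree $0$, the left side is finitely generated over $R$, and the right side is $\bigoplus_iH^i_c(\tilde X;\F_p)$.
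\end{proof}

\begin{theorem}\label{Ktheory}
Every homomorphism $\theta\colon\tilde K^0(X)\to\Z$ from the reduced complex K-theory of $X$ is zero.
\end{theorem}

\begin{proof}
We use equivariant K-theory \cite{Segal} for $G=\Z_p$. Let $L$ be the one-dimensional representation in which a generator acts by $\zeta=e^{2\pi i/p}$, and let $S(L)$ be its unit circle. Put $c=1-L\in R(G)$, and fix $x_0\in X$. The space $(Q\times S(L))/G$ is a bundle over a circle with contractible fiber, so $K_G^*(Q\times S(L),\{x_0\}\times S(L))=0$. By the Gysin sequence, multiplication by $c$ is bijective on $K_G^0(Q,x_0)$.

Each element of $K_G^1(Q,X)$ is annihilated by a power of $c$. Indeed, it comes from the group of a compact pair in $Q\setminus X$. There the action is free, so $c$ acts as a class of rank zero on a compact orbit space, and such a class is nilpotent.

Let $\xi\in\tilde K^0(X)$. By the exact sequence of the triple $(Q,X,x_0)$, for some $m$ the element $\xi\otimes c^m$ of $\tilde K^0(X)\otimes R(G)=K^0_G(X,x_0)$ extends over $Q$. It is therefore divisible by every power of $c$. Apply $\theta$ to the first factor and $L\mapsto\zeta$ to the second. Then $\theta(\xi)(1-\zeta)^m$ is divisible in $\Z[\zeta]$ by every power of the nonunit $1-\zeta$, so $\theta(\xi)=0$.
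\end{proof}

\subsection{The examples}

The third example below uses the method of Dranishnikov~\cite{Dr88} of killing cohomology while retaining a class in K-homology.

\begin{theorem}\label{examples}
There are compacta of each of the following kinds that are not the fixed point set of any homeomorphism of $Q$ of prime period, and hence are not $G$-realizable for any nontrivial compact Lie group $G$:
\begin{enumerate}
\item for each $n>1$, a one-dimensional $\Z_n$-acyclic continuum, namely the $n$-adic solenoid;
\item a three-dimensional $\Z$-acyclic continuum;
\item a 1-UV continuum that is $\Z_n$-acyclic for every $n>1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p$ be any prime.

(1) Let $X$ be the inverse limit of circles under $z\mapsto z^n$, and pull back the universal covering of the first circle. Then $\tilde X\approx\R\times A$, where $A=\varprojlim\Z/n^k\Z$, and $\pi=\Z$ acts by translations on both factors. So $H^1_c(\tilde X;\F_p)$ is the infinite group of locally constant functions $A\to\F_p$. Each such function has a finite $\pi$-orbit, so all finitely generated submodules are finite. Apply Theorem~\ref{covering}.

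(2) Let $P$ be a two-dimensional spine of the punctured Poincar\'e homology sphere. It is acyclic, and $\pi=\pi_1(P)$ has order $120$. Choose $y,z\in\pi$ of orders $3$ and $2$, and put
$$a=(1+y+y^2)-(1+z)\in\Z\pi.$$
Form $P'$ by attaching a $3$-cell to $P\vee S^2$ along $a\cdot[S^2]$. As $a$ has augmentation $1$, the complex $P'$ is acyclic. Collapsing $S^2$ makes the attaching map null-homotopic, so $P'$ retracts onto $P$. Let $P_m$ be the union of $m$ copies of $P'$ along $P$, and let $X$ be the inverse limit of the $P_m$ under the resulting retractions. Then $X$ is a three-dimensional $\Z$-acyclic continuum.

The image of right multiplication by $a$ on $\F_p\pi$ has dimension at most $40+60$, so its kernel has dimension at least $20$. Hence the universal covering of $P_m$ satisfies $\dim H^3(\tilde P_m;\F_p)\ge20m$. Each $\tilde P_m$ is a retract of the $120$-fold covering $\tilde X$ pulled back from $P$. So $H^3(\tilde X;\F_p)$ is infinite, and Theorem~\ref{covering} applies.

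(3) Let $p_1,p_2,\dots$ list every prime infinitely often. We construct finite $3$-connected complexes $B_j$ and classes $z_j\in\tilde K_0(B_j)$, starting with $B_1=S^4$ and a generator $z_1$. Given $B_j$, let $F$ be the homotopy fiber of the tautological map
$$B_j\to\prod_{i\ge4}K\big(H_i(B_j;\F_{p_j}),i\big).$$
This map is onto on $\pi_4$, so $F$ is $3$-connected. The map $F\to B_j$ is zero on reduced cohomology with coefficients in $\F_{p_j}$. Its homotopy fiber is a finite product of spaces $K(A,i)$ with $A$ finite and $i\ge3$, and these have trivial reduced K-homology \cite{AH}. So $F\to B_j$ is an isomorphism on K-homology.

Take a CW model of $F$ whose $3$-skeleton is a point. Then $z_j$ is the image of a class $z_{j+1}$ on a finite subcomplex $B_{j+1}$, which is $3$-connected. The inverse limit $X$ of the $B_j$ is 1-UV and is acyclic modulo every prime. Pairing with the compatible classes $z_j$ gives a homomorphism from $\tilde K^0(X)=\varinjlim\tilde K^0(B_j)$ onto $\Z$. Apply Theorem~\ref{Ktheory}.
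\end{proof}

In particular, the $n$-adic solenoid is not $\Z_n$-realizable, while by Corollary~\ref{suspension} its suspension is. All of the necessary conditions in this paper are Shape invariants. This suggests the first of the following questions, and Theorem~\ref{padic} suggests the second.

\begin{question}
For a finite group $G$, is $G$-realizability a Shape invariant of arbitrary compacta?
\end{question}

\begin{question}
Does Theorem~\ref{padic} hold for all nontrivial torsion-free profinite groups?
\end{question}

\section{Tool declaration}

This paper, including its proofs, was produced by an artificial intelligence system.

\end{document}
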